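\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand\cu{\mathcal{C}}
\newcommand\du{\mathcal{D}}
\newcommand\eu{\mathcal{E}}
\newcommand\au{\mathcal{A}}
\newcommand\pu{\mathcal{P}}
\newcommand\gd{\mathfrak{D}}
\newcommand\gds{\mathfrak{D}_s}
\newcommand\dmge{DM^{eff}_{gm}}
\newcommand\dme{DM^{eff}_{-}}
\newcommand\mg{M_{gm}}
\newcommand\ab{Ab}
\newcommand\z{\mathbb{Z}}
\newcommand\bC{\mathbf{C}}
\newcommand\bS{\mathbf{S}}
\newcommand\bT{\mathbf{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\sm{\setminus}
\DeclareMathOperator\imm{Im}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\spe{Spec}
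\DeclareMathOperator\ind{Ind}
\DeclareMathOperator\pro{Pro}

\begin{document}

\title{A universal exact couple; a short proof of the motivic functoriality of coniveau spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Bondarko. For any cohomological functor on Voevodsky's $\dmge$ over a perfect field, the coniveau spectral sequences of smooth varieties extend (from $E_2$ on) to a functor on all motives. If the cohomology theory is represented by a motivic complex, this extension is given by the homotopy $t$-truncations of that complex.

We let the coefficients vary, so that the $t$-truncation exact couple of a motive becomes a single exact couple of functors on $\dmge$. Every cohomology theory acts exactly on such functors, and the theorem follows. The argument uses no weight structures, no comotives, and no countability assumption.

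In a supplement we obtain the version of the theorem for comotives, together with Bondarko's results on direct summands of comotives of function fields.
\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $k$ is a perfect field of any cardinality.

Let $H$ be a cohomological functor from $\dmge$ to an abelian category satisfying AB5. Filtering a smooth variety $X$ by codimension gives the coniveau spectral sequence, which converges to $H^*(\mg(X))$; see \cite{BO}, \cite{CHK}, and \cite{De2}. The construction does not show how a morphism of motives should act on it. Nevertheless, the main theorem of \cite{Bo2} (Proposition 4.4.1, Corollary 4.5.3(1), and Proposition 4.6.1 there) states the following.

(i) Every $M\in\dmge$ has a spectral sequence that starts from $E_2$, converges to $H^*(M)$, and is functorial in $M$ and $H$.

(ii) For $M=\mg(X)$ it is canonically isomorphic to the coniveau spectral sequence.

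(iii) If $H$ is represented by $Y\in\dme$, it is naturally isomorphic to the spectral sequence of the homotopy $t$-truncations of $Y$.

Our aim is to prove this in a simpler way (Theorem \ref{tmain}).

The proof in \cite{Bo2} embeds $\dmge$ into a triangulated category of \emph{comotives}, extends the Gysin triangle to pro-schemes, and bounds the morphisms between comotives of function fields. This produces the \emph{Gersten weight structure}, and (i) and (ii) follow from the theory of weight spectral sequences of \cite{Bo1}. For (iii) one needs virtual $t$-truncations and nice dualities as well. Uncountable fields are then reached by base change. The sequels \cite{Bo3} and \cite{Bo4} treat all perfect fields directly and cover more motivic categories. They follow the same plan, with model categories of pro-spectra in place of comotives. We know of no proof of (i)--(iii) along other lines.

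Our argument has two steps. First we suppose that $H$ is represented by some $N$ and that $M=\mg(X)$, and we identify the derived coniveau exact couple with the exact couple of the $t$-truncations of $N$, naturally in $N$. The second of these couples makes sense for every $M$ and is visibly functorial. Next we let $N$ run through $\dmge$. The identification becomes an isomorphism of exact couples in the \emph{abelian} category of additive functors $\dmge\to\ab$. An arbitrary $H$ extends to an exact functor on this category, and we apply that functor to the isomorphism.

The ingredients are known. The first step goes back to Deligne (see \cite{BO} and \cite{Pa}). For motivic complexes it is due to D\'eglise \cite[\S6]{De1}, who deduced from it functoriality statements for representable theories; see also \cite[\S7.4]{Bo1}. Its topological prototype is the comparison of the two constructions of the Atiyah--Hirzebruch spectral sequence (\cite{Ma}, \cite[Appendix B]{GM}). We prove it in full, by a route suggested in \cite[Remark 2.6.2(5)]{Bo2}. The images that occur in our proof correspond to Bondarko's virtual $t$-truncations, and our one use of axiom TR3 corresponds to his niceness condition. The exact extension of $H$ is due to Krause \cite{Kr}, following Freyd. A universal coniveau couple for a smooth variety, at the level of $E_1$ and in pro-motives, appears in \cite{De2}. What seems to be new is the second step: it shows that the representable case already implies the general one.

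The paper is organized as follows. In \S\ref{sprel} we prove Krause's lemma and list the facts on motives that we use. In \S\ref{sabs} we carry out both steps for an abstract $t$-structure. In \S\ref{smain} we check the one hypothesis of \S\ref{sabs} for the coniveau filtration, which completes the proof of (i)--(iii).

A reader interested only in motives may stop there. For countable $k$ the theorem of \cite{Bo2} also allows $M$ to be a comotive in a certain category $\gds$, and $H$ to be any cohomological functor on $\gds$. In \S\ref{ssup} we derive this version from \S\ref{sabs} too (Theorem \ref{tcomot}). On the way we obtain the direct summand results of \cite[\S4.2]{Bo2} (Theorem \ref{tsum}). We do all this for every perfect $k$; results of this generality were first proved in \cite{Bo4}.

\begin{notat}
We write $\cu(M,N)$ for morphisms in a category $\cu$. `Small' means essentially small, and direct and inverse limits are filtered. An abelian category is AB5 if it has coproducts and exact direct limits. Cohomological functors are contravariant, and $H^n(M)=H(M[-n])$. The subcategory \emph{generated} by a class of objects is the smallest full triangulated subcategory that contains this class and is closed under retracts.

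All $t$-structures are indexed cohomologically, with classes $\du^{\le q}=\du^{<q+1}$ and $\du^{\ge q}=\du^{>q-1}$ and truncation functors $\tau$.

By a \emph{couple} we mean a system of long exact sequences
$$\dots\to E^{pq}\xrightarrow{j}D^{pq}\xrightarrow{i}D^{p-1,q+1}\xrightarrow{\partial}E^{p+1,q}\to\dots$$
in an abelian category, together with an augmentation $A^{p+q}\to D^{pq}$ compatible with $i$. It defines a spectral sequence with $E_2^{pq}=E^{pq}$ and $d_2=\partial j$. We call the couple \emph{convergent} if, uniformly in $q$, we have $D^{pq}=0$ for $p\ll0$ and the augmentation is invertible for $p\gg0$. In this case the spectral sequence has finitely many non-zero columns and converges to $A^*$, filtered by $F^{p+1}A^{p+q}=\ke(A^{p+q}\to D^{pq})$. Exact functors preserve couples and their convergence.

For a smooth variety $X$ we denote by $X^{(p)}$ (resp.\ $X^{\le p}$) the set of its points of codimension $p$ (resp.\ at most $p$). The closure of a point $x$ is $\bar x$.
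\end{notat}

\section{Preliminaries on cohomological functors and motives}\label{sprel}

In \S\ref{skr} we turn cohomological functors into exact ones. In \S\ref{svo} we collect the geometric input for the main theorem.

\subsection{The exact extension of a cohomological functor}\label{skr}

Let $\cu$ be a small triangulated category. Let $\cu^*$ be the abelian category of additive covariant functors $\cu\to\ab$. The functors $N^*=\cu(N,-)$ are projective generators of $\cu^*$. For a cohomological functor $H$ from $\cu$ to an AB5 category $\au$ we define $\tilde H:\cu^*\to\au$ by
$$\tilde H(F)=F\otimes_{\cu}H=\int^{N\in\cu}F(N)\otimes H(N).$$
This is functorial in $H$. The next statement is Lemma 2.2 of \cite{Kr}.

\begin{lem}\label{lkr}
The functor $\tilde H$ is exact, commutes with colimits, and satisfies $\tilde H(N^*)=H(N)$.
\end{lem}

\begin{proof}
By definition $\tilde H$ is left adjoint to $A\mapsto\au(H(-),A)$. This gives the last two claims, so it remains to show that the derived functor $L_1\tilde H$ vanishes.

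The projective resolution obtained by iterating $\bigoplus_{N,\,x\in F(N)}N^*\to F$ commutes with direct limits in $F$. By AB5, so does $L_1\tilde H$. Hence we may assume that $F$ is finitely presented, that is, the cokernel of the map $N'^*\to N^*$ induced by a morphism $N\to N'$. Complete this morphism to a distinguished triangle $N\to N'\to N''$. Then $N''^*\to N'^*\to N^*$ begins a projective resolution of $F$, and $H(N'')\to H(N')\to H(N)$ is exact.
\end{proof}

\subsection{Motives and Nisnevich cohomology: reminder}\label{svo}

The category $\dmge$ is a small full triangulated subcategory of $\dme$, generated by the motives $\mg(X)$ of smooth varieties. We equip $\dme$ with the homotopy $t$-structure, which is defined by the vanishing of Nisnevich cohomology sheaves. For an open $U\subset X$ we let $\mg(X/U)$ be the motive of the complex $U\to X$. A triple of open subsets gives a distinguished triangle of such motives, functorially in the triple.

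We use the following standard facts. For the first two see \cite[\S\S3.2, 3.5]{Vo1} or \cite[Lectures 14, 15]{MVW}; for the third see \cite[\S1.2]{KaS} and \cite[\S3.1]{MV}.

\begin{itemize}
\item[(M1)] $\dme(\mg(X),Y[n])=H^n_{Nis}(X,Y)$. In particular, $\mg(X)\in(\dme)^{\le0}$, and motives satisfy Zariski excision.

\item[(M2)] If $Z\subset X$ is smooth and closed of pure codimension $r$, then $\mg(X/(X\sm Z))\cong\mg(Z)(r)[2r]$. This is a retract of $\mg(Z\times\mathbb{G}_m^r)[r]$.

\item[(M3)] A noetherian scheme of dimension $d$ has Nisnevich cohomological dimension at most $d$. Nisnevich cohomology takes an inverse limit of varieties along affine open embeddings to the corresponding direct limit.
\end{itemize}

\section{Spectral sequences coming from $t$-structures}\label{sabs}

In \S\ref{scell} we compare the couple of a tower with the couple of $t$-truncations, for representable functors. In \S\ref{suniv} we pass to arbitrary cohomological functors.

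In this section $\du$ is a triangulated category with a $t$-structure, and $\cu\subset\du$ is a small full triangulated subcategory. It need not be stable under truncations. The letter $H$ denotes a cohomological functor from $\cu$ to an AB5 category. For $Y\in\du$ we put $h_Y=\du(-,Y)|_{\cu}$ and $h^n(M,Y)=\du(M,Y[n])$.

\subsection{Cellular towers; comparison with $t$-truncations}\label{scell}

\begin{defi}
1. A \emph{tower} for $M\in\cu$ is a sequence of distinguished triangles
$$M_{p-1}\xrightarrow{u}M_p\xrightarrow{v}G_p\xrightarrow{w}M_{p-1}[1]\qquad(p\in\z)$$
in $\cu$ such that, for some $l\le m$, we have $M_p=0$ for $p<l$, $M_p=M$ for $p\ge m$, and $u=\mathrm{id}_M$ for $p>m$.

2. A \emph{pro-tower} $M_\bullet$ for $M$ is an inverse system of towers with common $l$ and $m$, whose transition maps are the identity on $M$. For a pro-tower, $H^n(M_p)$ and $H^n(G_p)$ mean the direct limits over the system, and similarly for $h^n$.

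3. A pro-tower is \emph{cellular} if $h^p(G_p,Y)=0$ for all $p$ and all $Y\in\du^{<0}\cup\du^{>0}$.
\end{defi}

We will compare two couples.

A pro-tower gives long exact sequences
\begin{equation}\label{etow}
\dots\to H^n(G_p)\xrightarrow{v^*}H^n(M_p)\xrightarrow{u^*}H^n(M_{p-1})\xrightarrow{w^*}H^{n+1}(G_p)\to\dots,
\end{equation}
which form an exact couple with $E_1^{pq}=H^{p+q}(G_p)$. We denote its derived couple, augmented by $H^*(M)$, by $\bC(H,M_\bullet)$. Explicitly, $E^{pq}$ is the cohomology of the row $(E_1^{*q},w^*v^*)$, and
$$D^{pq}=\imm\big(H^{p+q}(M_{p+1})\to H^{p+q}(M_p)\big).$$
The maps are $j[c]=v^*c$, $i=u^*$, and $\partial(u^*g)=[w^*g]$.

On the other hand, for $Y\in\du$ put $Y^q=\tau_{\le q}\tau_{\ge q}Y$. Applying $h^*(M,-)$ to the functorial triangles
$$Y^q\xrightarrow{\iota}\tau_{\ge q}Y\xrightarrow{\pi}\tau_{\ge q+1}Y\xrightarrow{\delta}Y^q[1]$$
we get a couple $\bS(M,Y)$, augmented by $h^*(M,Y)$, with
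$$E^{pq}=h^{p+q}(M,Y^q),\qquad D^{pq}=h^{p+q}(M,\tau_{\ge q}Y).$$
We fix signs by letting $\partial$ be composition with $(-1)^{n+1}\delta[n]$ in total degree $n$. With this choice the triangle $(\pi[n],\partial,\iota[n+1])$ is distinguished.

\begin{pr}\label{pcomp}
If $M_\bullet$ is a cellular pro-tower for $M$, then $\bS(M,Y)\cong\bC(h_Y,M_\bullet)$. The isomorphism is natural in $Y\in\du$ and compatible with morphisms of pro-towers.
\end{pr}

\begin{proof}
By cellularity, $h^n(G_p,Y)=0$ for $Y\in\du^{<n-p}\cup\du^{>n-p}$. Induction with (\ref{etow}), starting from the two ends of the tower, gives the following for all $n$ and $p$.
\begin{itemize}
\item[(a)] $h^n(M_p,Y)=0$ if $Y\in\du^{<n-p}$.
\item[(b)] The map $h^n(M,Y)\to h^n(M_p,Y)$ is injective if $Y\in\du^{\ge n-p}$, and bijective if $Y\in\du^{>n-p}$.
\end{itemize}
From now on $n=p+q$, and $D^{pq}(Y)$ and $E^{pq}(Y)$ are the terms of $\bC(h_Y,M_\bullet)$.

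\emph{The $D$-terms.} By (a) for $\tau_{<q}Y$, the morphism $Y\to\tau_{\ge q}Y$ induces a bijection on $h^n(M_p,-)$ and a surjection on $h^n(M_{p+1},-)$. Hence $D^{pq}(Y)\cong D^{pq}(\tau_{\ge q}Y)$. By (b), the latter group is $h^n(M,\tau_{\ge q}Y)$. We obtain a natural isomorphism
$$\alpha:h^n(M,\tau_{\ge q}Y)\to D^{pq}(Y).$$
It sends $f$ to the unique lift of $f|_{M_p}$ to $h^n(M_p,Y)$. So it commutes with $i$ and with the augmentations.

\emph{The $E$-terms.} By cellularity, the morphisms $Y\to\tau_{\ge q}Y\leftarrow Y^q$ induce isomorphisms of the rows $E_1^{*q}$. Thus $E^{pq}(Y)\cong E^{pq}(Y^q)$. By the previous step $D^{*,q+1}(Y^q)=0$, so $j:E^{pq}(Y^q)\to D^{pq}(Y^q)$ is bijective. We define
$$\beta=j^{-1}\alpha:h^n(M,Y^q)\to E^{pq}(Y^q)\cong E^{pq}(Y).$$
The identity $j\beta=\alpha j$ holds for $Y^q$ by definition. By naturality it holds for $\tau_{\ge q}Y$, and then for $Y$.

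\emph{The boundary.} It remains to prove that $\partial\alpha(f)=\beta(\partial f)$ for $f\in h^n(M,\tau_{\ge q+1}Y)$. Replacing $Y$ by $\tau_{\ge q}Y$ changes none of the groups involved, so we assume that $Y\in\du^{\ge q}$. Since $h^{n+1}(M_p,Y^q)=0$ by (a), the class $f|_{M_p}$ lifts to some $g\in h^n(M_p,Y)$. Then $\alpha(f)=u^*g$ and $\partial\alpha(f)=[w^*g]$.

For a suitable tower of the system, $g$ is an actual morphism and the left square below commutes. Axiom TR3 supplies $c$:
$$\begin{CD}
M_p @>u>> M_{p+1} @>v>> G_{p+1} @>w>> M_p[1]\\
@VVgV @VV{f|_{M_{p+1}}}V @VVcV @VV{g[1]}V\\
Y[n] @>\pi>> (\tau_{\ge q+1}Y)[n] @>\partial>> Y^q[n+1] @>\iota>> Y[n+1].
\end{CD}$$
The right square says that $c$ corresponds to the cocycle $w^*g$ under the isomorphism of rows above. The middle square says that $j[c]=\alpha(\partial f)$ in $D^{p+1,q}(Y^q)$. Hence $\beta(\partial f)=[w^*g]$, as required.

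The definitions of $\alpha$ and $\beta$ involve no choices, which gives the naturality claimed.
\end{proof}

\subsection{The universal exact couple}\label{suniv}

Fix $M\in\cu$. The couple $\bS(M,N)$ is an additive functor of $N\in\cu$. In other words, it is a couple $\bU(M)$ in the abelian category $\cu^*$. We define
$$\bT(H,M)=\tilde H(\bU(M)).$$

\begin{theo}\label{tabs}
Assume that $\cu$ is generated by objects that admit cellular pro-towers.

1. $\bT(H,M)$ is a convergent couple augmented by $H^*(M)$. It is covariant in $H$ and contravariant in $M$, and its terms are cohomological functors of $M$.

2. For any cellular pro-tower $M_\bullet$ for $M$ we have $\bT(H,M)\cong\bC(H,M_\bullet)$, naturally in $H$ and in the pro-tower.

3. We have $\bT(h_Y,M)\cong\bS(M,Y)$, naturally in $M\in\cu$ and $Y\in\du$.
\end{theo}

\begin{proof}
1. Since $\tilde H$ is exact, only the convergence of $\bU(M)$ needs proof. Consider those $M$ for which there is a $d$ such that $\du(M,Y)=0$ for all $Y\in\du^{\le-d}\cup\du^{\ge d}$. They form a triangulated subcategory closed under retracts. By (\ref{etow}) it contains every object with a cellular pro-tower, so it is all of $\cu$. For such a $d$ and any $N$, the group $h^{p+q}(M,\tau_{\ge q}N)$ vanishes if $p\le-d$, and equals $h^{p+q}(M,N)$ if $p\ge d$.

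2. Write down (\ref{etow}) for $h_N$ and let $N\in\cu$ vary. We get an exact couple in $\cu^*$ with terms $\varinjlim(M_p[-n])^*$ and $\varinjlim(G_p[-n])^*$. By Proposition \ref{pcomp}, its derived couple is $\bU(M)$. By Lemma \ref{lkr}, its image under $\tilde H$ is the exact couple (\ref{etow}) for $H$. The assertion follows because exact functors commute with the passage to derived couples.

3. For an additive functor $F:\du\to\ab$ consider the map
$$e_F:\tilde h_Y(F|_{\cu})=\int^{N\in\cu}F(N)\otimes\du(N,Y)\to F(Y),\qquad x\otimes f\mapsto F(f)(x).$$
It is natural in $F$ and $Y$, so it gives a natural morphism of couples $\bT(h_Y,M)\to\bS(M,Y)$.

Both sides of $e_F$ are exact in $F$ and commute with direct limits. So the class of $F$ for which $e_F$ is bijective is closed under direct limits, kernels, cokernels, and extensions. It contains $\du(N,-)$ for all $N\in\cu$. By Proposition \ref{pcomp}, it therefore contains the terms of $\bS(M,-)$ whenever $M$ has a cellular pro-tower. These terms are cohomological in $M$, and such $M$ generate $\cu$. Hence the class contains the terms of $\bS(M,-)$ for every $M$.
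\end{proof}

\section{The main motivic result}\label{smain}

In \S\ref{sloc} we prove a lemma on cohomology with supports. In \S\ref{scon} we use it to see that coniveau pro-towers are cellular. Here $\cu=\dmge$ and $\du=\dme$.

\subsection{Cohomology with supports at a point}\label{sloc}

Let $X$ be a smooth variety. We call a subset of $X$ \emph{pro-open} if it is stable under generization or, equivalently, is an intersection of open subsets. Examples are $X^{\le p}$ and $X_x=\spe\mathcal{O}_{X,x}$. For pro-open subsets $S'\subset S$ and $Y\in\du$ we put
$$h^n(S/S',Y)=\varinjlim h^n(\mg(U/U'),Y),$$
where $U'\subset U$ runs through the pairs of open subsets with $S\subset U$ and $S'\subset U'$. We also put $h^n_x(Y)=h^n(X_x/(X_x\sm x),Y)$. In this case the pairs $U\sm\bar x\subset U$, with $U$ an affine neighbourhood of $x$, are cofinal.

\begin{lem}\label{lloc}
1. If $Z\subset X$ is closed and everywhere of codimension at least $p$, then $\mg(X/(X\sm Z))\in\du^{\le-p}$.

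2. If $x\in X^{(p)}$, then $h^p_x(Y)=0$ for $Y\in\du^{<0}\cup\du^{>0}$.

3. If $S\sm S'\subset X^{(p)}$, then the restriction maps identify $h^n(S/S',Y)$ with $\bigoplus_{x\in S\sm S'}h^n_x(Y)$.
\end{lem}

\begin{proof}
1. Let $Z$ be reduced and non-empty. As $k$ is perfect, there is a closed $Z'\subsetneq Z$ such that $Z\sm Z'$ is smooth of pure codimension $r\ge p$. In the triangle
$$\mg((X\sm Z')/(X\sm Z))\to\mg(X/(X\sm Z))\to\mg(X/(X\sm Z'))$$
the first term lies in $\du^{\le-r}$ by (M1) and (M2). The last one lies in $\du^{\le-p}$ by noetherian induction.

2. For $Y\in\du^{>0}$ apply assertion 1 to $\bar x\cap U\subset U$. For $Y\in\du^{<0}$ use the exact sequence
$$H^{p-1}_{Nis}(X_x\sm x,Y)\to h^p_x(Y)\to H^p_{Nis}(X_x,Y)$$
given by (M1) and (M3). The two schemes have dimension at most $p-1$ and $p$ respectively, and the cohomology sheaves of $Y$ sit in negative degrees. So the outer groups vanish by (M3).

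3. This is the usual excision argument (cf.\ \cite[\S1]{CHK}). For $x\in S\sm S'$ we have $\bar x\cap S=\{x\}$: any other point of this set would lie in $S'$, and then so would $x$.

Take a pair $(U,U')$ as above. An irreducible component of $U\sm U'$ that meets $S$ has its generic point in $S\sm S'$. Remove from $U$ the other components and all pairwise intersections of components; this does not affect $S$. Then $U\sm U'$ is the disjoint union of the sets $\bar x\cap U$ for $x$ in a finite set $I\subset S\sm S'$. By excision,
$$h^n(\mg(U/U'),Y)=\bigoplus_{x\in I}h^n(\mg(U/(U\sm\bar x)),Y),$$
and each summand depends only on $\bar x\cap U$. As the pair shrinks, $I$ exhausts $S\sm S'$ and $\bar x\cap U$ becomes an arbitrarily small neighbourhood of $x$ in $\bar x$. Passing to the limit gives the claim.
\end{proof}

\subsection{Coniveau spectral sequences for arbitrary motives}\label{scon}

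Let $X$ be smooth of dimension $d$. Consider the chains of open subsets
$$\varnothing=U_{-1}\subset U_0\subset\dots\subset U_d=X,\qquad X^{\le p}\subset U_p.$$
The towers with $M_p=\mg(U_p)$ and $G_p=\mg(U_p/U_{p-1})$ form a pro-tower for $\mg(X)$. The \emph{coniveau spectral sequence} of $X$ is, by definition, the spectral sequence of the exact couple (\ref{etow}) of this pro-tower; see \cite[\S\S1.1, 2.1]{De2}.

\begin{theo}\label{tmain}
Let $k$ be a perfect field, and let $H$ be a cohomological functor from $\dmge$ to an AB5 category.

1. For $M\in\dmge$, the spectral sequence of $\bT(H,M)$ converges to $H^*(M)$. It is contravariant in $M$ and covariant in $H$, as is the filtration of $H^*(M)$.

2. For $M=\mg(X)$ with $X$ smooth, it is canonically isomorphic to the coniveau spectral sequence of $X$ from $E_2$ on, and the filtration is the coniveau filtration.

3. If $H=\dme(-,Y)$ for some $Y\in\dme$, then $\bT(H,M)\cong\bS(M,Y)$, naturally in $M$ and $Y$. In particular, writing $\mathcal{H}^q(Y)$ for the cohomology sheaves of $Y$, we have
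$$E_2^{pq}=\dme(M,\mathcal{H}^q(Y)[p]),$$
and $F^pH^{n}(M)$ is the image of $\dme(M,(\tau_{\le n-p}Y)[n])$.
\end{theo}

\begin{proof}
For the coniveau pro-tower of $X$, Lemma \ref{lloc}(3) gives
$$h^p(G_p,Y)=h^p(X^{\le p}/X^{\le p-1},Y)=\bigoplus_{x\in X^{(p)}}h^p_x(Y).$$
So this pro-tower is cellular by Lemma \ref{lloc}(2). Since the motives $\mg(X)$ generate $\dmge$, Theorem \ref{tabs} applies and gives all three assertions.
\end{proof}

\begin{rema}
If $H$ takes values in $\ab$, the construction is very concrete. The pairs $(N,\xi)$ with $N\in\dmge$ and $\xi\in H(N)$ form a filtered category, and over it we have $H=\varinjlim h_N$ and $\bT(H,M)=\varinjlim\bS(M,N)$. Thus the coniveau spectral sequence of any theory is a direct limit of hypercohomology spectral sequences.
\end{rema}

\section{Supplements: comotives and their direct summands}\label{ssup}

In \S\ref{sdef} we recall comotives. In \S\ref{ssum} we prove a vanishing statement by induction on codimension and deduce the direct summand results. We claim no priority for these two subsections (cf.\ \cite[\S\S3, 4.2]{Bo2} and \cite[\S3]{Bo4}); proofs are given so that nothing below depends on those papers. In \S\ref{scom} we apply Theorem \ref{tabs} to comotives. We keep the notation $\cu=\dmge$, $\du=\dme$.

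\subsection{Comotives of pro-open subsets}\label{sdef}

We now use the standard enhancement of $\cu$ \cite{BV}, viewed as a stable $\infty$-category. Its ind-completion $\ind(\cu)$ is the category of unbounded motivic complexes, and contains $\du$ as a full subcategory. The category of \emph{comotives} is $\gd=\pro(\cu)$. Its homotopy category is opposite to the derived category of covariant differential graded modules over $\cu$, which is the definition used in \cite[\S5.3]{Bo2}. Morphism groups are always taken in homotopy categories.

We need only formal properties of pro-completions (see \cite[\S5.3]{Lu1} and \cite[\S1.1.3]{Lu2}). The category $\gd$ is stable and has all limits. The Tate twist extends to it and commutes with limits. The functors $\gd(-,N)$ for $N\in\cu$ jointly detect isomorphisms; they take inverse limits to direct limits, and hence products to sums.

A cohomological functor $H'$ from $\cu$ to an AB5 category has the \emph{extension}
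$$H(M)=\tilde H'(\gd(M,-)|_{\cu})$$
to $\gd$. By Lemma \ref{lkr}, it is cohomological and takes inverse limits to direct limits. These are the extended theories of \cite{Bo2}. The extension of $h_Y$ is denoted by $\Phi(-,Y)$.

For pro-open subsets $S'\subset S$ of a smooth variety $X$ we put $\mg(S/S')=\varprojlim\mg(U/U')\in\gd$, with $(U,U')$ as in \S\ref{sloc}. Triples of pro-open subsets give distinguished triangles. We write
$$\mg(S)=\mg(S/\varnothing),\qquad L_x=\mg(X_x/(X_x\sm x)).$$
The pro-schemes of \cite{Bo2} are disjoint unions of connected pro-open subsets, and their comotives are the corresponding products.

\begin{lem}\label{lcom}
1. If $S\sm S'\subset X^{(p)}$, then $\mg(S/S')\cong\prod_{x\in S\sm S'}L_x$. In general, $\mg(S/S')$ is an iterated extension of the objects $\prod_{x\in(S\sm S')\cap X^{(p)}}L_x$ for $0\le p\le\dim X$.

2. If $Z\subset X$ is smooth and closed of pure codimension $r$, then $\mg(S/(S\sm Z))\cong\mg(S\cap Z)(r)[2r]$. In particular, $L_x\cong\mg(\spe k(x))(p)[2p]$ for $x\in X^{(p)}$.
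\end{lem}

\begin{proof}
1. In the first case $S\sm x$ is pro-open for every $x\in S\sm S'$, and we have morphisms
$$\mg(S/S')\to\prod_x\mg(S/(S\sm x))\leftarrow\prod_xL_x.$$
By Lemma \ref{lloc}(3), both induce bijections on $\gd(-,N)$ for all $N\in\cu$. So both are invertible. In the general case filter $S$ by the pro-open subsets $S'\cup(S\cap X^{\le p})$.

2. We recall how the isomorphism in (M2) is constructed (see \cite[\S3.2]{MV} and \cite[\S2.4]{CD}). Let $\nu$ be the normal bundle of $Z$, and let $B$ be the space of the deformation to $\nu$. Fix a morphism $\theta:\mg(\nu/(\nu\sm Z))\to\z(r)[2r]$ representing the Thom class. For an open $U\subset X$, and with the subscript $U$ denoting preimages of $U$, we have
\begin{multline*}
\mg(U/(U\sm Z_U))\to\mg(B_U/(B_U\sm(Z_U\times\mathbb{A}^1)))\leftarrow\mg(\nu_U/(\nu_U\sm Z_U))\\
\to\mg(Z_U)\otimes\mg(\nu/(\nu\sm Z))\xrightarrow{\mathrm{id}\otimes\theta}\mg(Z_U)(r)[2r].
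\end{multline*}
The first two arrows are invertible by homotopy purity. The composite of the last two is the Thom isomorphism. The first three arrows come from morphisms of pairs of varieties, and $\theta$ does not depend on $U$. So all four are morphisms of diagrams indexed by $U$, and we may take the limit over $U\supset S$.

For the last claim, shrink $X$ so that $Z=\bar x$ is smooth, and take $S=X_x$.
\end{proof}

\subsection{A vanishing statement; direct summands}\label{ssum}

Let $S=\spe R$ be an affine pro-open subset of a connected smooth variety, with generic point $\eta$. As in \cite{Bo2}, we call $S$ \emph{primitive} in two cases: if it is semi-local, or if $k$ is infinite and every polynomial over $R$ whose coefficients generate the unit ideal takes an invertible value. For primitive $S$, the map $F(S)\to F(\eta)$ is injective for every homotopy invariant presheaf with transfers $F$. This is due to Voevodsky \cite[Corollary 4.18]{Vo2} and Walker \cite[Theorem 4.19]{Wa}; we need it only for Theorem \ref{tsum}.

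We call a comotive $Q$ \emph{acyclic} if $\gd(Q,N)=0$ for all $N\in\cu\cap\du^{<0}$.

\begin{pr}\label{pvan}
1. Any product of objects of the form $L_x[-p]$, $x\in X^{(p)}$, is acyclic. So is $\mg(S)$ for a primitive $S$.

2. If $Q$ is acyclic and $x\in X^{(p)}$, then $\gd(Q,L_x[i])=0$ for all $i>-p$.
\end{pr}

\begin{proof}
1. Let $N\in\cu\cap\du^{<0}$. By Lemma \ref{lloc}(2) we have $\gd(\prod L_x[-p],N)=\bigoplus h^p_x(N)=0$. For $F=\cu(\mg(-),N)$ we have $\gd(\mg(S),N)=F(S)\subset F(\eta)=h^0_\eta(N)=0$.

2. We fix $X$ and use descending induction on $p$. Put $U=X\sm\bar x$ and $V=U\cup\{x\}$. By Lemma \ref{lcom}(1) we have $\mg(V/U)\cong L_x$. So the triple $U\subset V\subset X$ gives an exact sequence
$$\gd(Q,\mg(X/V)[i-1])\to\gd(Q,L_x[i])\to\gd(Q,\mg(X/U)[i]).$$
The last group vanishes because $\mg(X/U)[i]\in\cu\cap\du^{<0}$, by Lemma \ref{lloc}(1). The object $\mg(X/V)$ is an iterated extension of products of objects $L_y$, where $y$ has codimension $p'\ge p+1$. Since $i-1>-p'$, the first group vanishes by induction.
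\end{proof}

\begin{theo}\label{tsum}
1. Let $S$ be primitive, and let $S'\subset S$ be pro-open and dense. Then the morphism $\mg(S')\to\mg(S)$ has a section, so that
$$\mg(S')\cong\mg(S)\oplus\mg(S/S')[-1].$$
If $S'=S\sm Z$ with $Z$ as in Lemma \ref{lcom}(2), the second summand is $\mg(S\cap Z)(r)[2r-1]$.

2. Let $K'$ be the residue field of a geometric valuation of rank $r$ on a function field $K/k$. Then $\mg(\spe K')(r)[r]$ is a direct summand of $\mg(\spe K)$.
\end{theo}

\begin{proof}
1. All points of $S\sm S'$ have positive codimension. Hence $\gd(\mg(S),\mg(S/S'))=0$ by Lemma \ref{lcom}(1) and Proposition \ref{pvan}. So the triangle $\mg(S')\to\mg(S)\to\mg(S/S')$ splits. The last claim follows from Lemma \ref{lcom}(2).

2. The valuation is a composite of $r$ divisorial ones. By twisting and iterating we may assume that $r=1$. Then the valuation ring is $\mathcal{O}_{X,x}$ for some smooth $X$ and $x\in X^{(1)}$. Apply assertion 1 to $S=X_x$ and $S'=\spe K$. The second summand is $L_x[-1]\cong\mg(\spe K')(1)[1]$.
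\end{proof}

\begin{rema}
Taking products extends assertion 1 to disjoint unions of primitive schemes. Applying any cohomology theory to these splittings gives the corresponding splittings in cohomology.
\end{rema}

\subsection{Coniveau spectral sequences for comotives}\label{scom}

Let $\pu$ be the class of products of at most $\max(|k|,\aleph_0)$ objects $L_x[-p]$, where $x\in X^{(p)}$ and the dimensions of the varieties $X$ are bounded. By Lemma \ref{lcom}(2), the possible factors are the comotives $\mg(\spe K)(p)[p]$ for function fields $K/k$. Let $\gds\subset\gd$ be the subcategory generated by $\pu$. It is small, and by Lemma \ref{lcom}(1) it contains $\cu$ and all $\mg(S)$. For countable $k$ it is the category $\gds$ of \cite[\S4.1]{Bo2}.

\begin{theo}\label{tcomot}
Let $H$ be a cohomological functor from $\gds$ to any abelian category $\au$.

1. For $M\in\gds$ there is a convergent couple $\bT(H,M)$ augmented by $H^*(M)$. It is functorial in $H$ and $M$.

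2. Let $M_\bullet$ be a tower for $M$ in which every $G_p[-p]$ is a retract of an object of $\pu$. Then $\bT(H,M)\cong\bC(H,M_\bullet)$, naturally in $H$ and in the tower.

3. If $H$ is the extension of a functor $H'$ on $\cu$, and $M\in\cu$, then $\bT(H,M)$ is the couple $\bT(H',M)$ of Theorem \ref{tmain}.

4. If $H=\Phi(-,Y)$ for $Y\in\du$, then $\bT(H,M)$ is naturally isomorphic to the couple obtained by applying $\Phi(M,-)$ to the $t$-truncations of $Y$.
\end{theo}

\begin{proof}
The category $\eu=\ind(\gds)$ is compactly generated by $\pu$. By \cite[Theorem A.1]{AJS} it has a $t$-structure with the following description. The class $\eu^{\le0}$ is the closure of $\bigcup_{i\ge0}\pu[i]$ under coproducts and extensions, and
\begin{equation}\label{epos}
E\in\eu^{>0}\iff\eu(P,E[i])=0\text{ for all }P\in\pu,\ i\le0.
\end{equation}
We claim that also
\begin{equation}\label{eneg}
E\in\eu^{\le0}\iff\eu(P,E[i])=0\text{ for all }P\in\pu,\ i>0.
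\end{equation}
By Proposition \ref{pvan}, $\gd(P,P'[i])=0$ for $P,P'\in\pu$ and $i>0$. Since $P$ is compact in $\eu$, this gives the direct implication. Conversely, if $E$ satisfies the condition on the right, then $\eu(P,(\tau_{>0}E)[i])=0$ for all $P$ and $i$, so $\tau_{>0}E=0$.

1, 2. By (\ref{epos}) and (\ref{eneg}), the towers in assertion 2 are cellular. Every $P\in\pu$ has such a tower, with a single step. So Theorem \ref{tabs} applies to $\gds\subset\eu$, and proves both assertions when $\au$ is AB5.

In general we may assume that $\au$ is small, and apply the construction in the AB5 category $\ind(\au)$. The full subcategory $\au$ is closed there under kernels, cokernels, and extensions \cite[\S8.6]{KS}. The terms of $\bT(H,M)$ lie in $\au$ for $M\in\pu$, by assertion 2. Being cohomological in $M$, they lie in $\au$ for all $M$.

3, 4. We have full embeddings $\du\subset\ind(\cu)\subset\eu$. For $M\in\gds$ and $Y\in\ind(\cu)$, composition defines a map $\Phi(M,Y)\to\eu(M,Y)$. It is bijective for $Y\in\cu$, and both sides commute with filtered colimits in $Y$. So it is always bijective. In particular,
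$$\eu\Big(\prod L_x[-p],Y\Big)=\bigoplus h^p_x(Y).$$
By Lemma \ref{lloc}(2), (\ref{epos}), and (\ref{eneg}), the embedding $\du\subset\eu$ is therefore $t$-exact. Assertion 4 is now Theorem \ref{tabs}(3).

For $M\in\cu$, $t$-exactness also shows that the restriction functor $\rho:\gds^*\to\cu^*$ takes the universal couple of $M$ over $\gds$ to the one over $\cu$. If $H$ is the extension of $H'$, then $\tilde H=\tilde H'\circ\rho$, because both functors preserve colimits and agree on representable functors. This proves assertion 3.
\end{proof}

\begin{rema}
The vanishing of $\gd(P,P'[i])$ for $i>0$ is the hypothesis under which \cite[Theorem 4.3.2 and Proposition 5.2.2]{Bo1} produce a weight structure on $\gds$. This is the Gersten weight structure, and its bounded weight Postnikov towers are the towers of assertion 2. So the spectral sequences constructed here agree with those of \cite[\S4.4]{Bo2}, and so does the action of morphisms on them.
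\end{rema}

\begin{thebibliography}{MVW}

\bibitem[AJS]{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez, M.J. Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. 355 (2003), 2523--2543.

\bibitem[BV]{BV} A. Beilinson, V. Vologodsky, \emph{A DG guide to Voevodsky's motives}, Geom. Funct. Anal. 17 (2008), 1709--1787.

\bibitem[BO]{BO} S. Bloch, A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 181--201.

\bibitem[Bo1]{Bo1} M.V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504; arXiv:0704.4003.

\bibitem[Bo2]{Bo2} M.V. Bondarko, \emph{Motivically functorial coniveau spectral sequences; direct summands of cohomology of function fields}, Doc. Math., extra volume for A. Suslin's sixtieth birthday (2010), 33--117; arXiv:0812.2672.

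\bibitem[Bo3]{Bo3} M.V. Bondarko, \emph{Gersten weight structures for motivic homotopy categories; direct summands of cohomology of function fields and coniveau spectral sequences}, arXiv:1312.7493.

\bibitem[Bo4]{Bo4} M.V. Bondarko, \emph{Gersten weight structures for motivic homotopy categories; retracts of cohomology of function fields, motivic dimensions, and coniveau spectral sequences}, arXiv:1803.01432.

\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019; arXiv:0912.2110.

\bibitem[CHK]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

\bibitem[De1]{De1} F. D\'eglise, \emph{Modules homotopiques}, arXiv:0904.4747.

\bibitem[De2]{De2} F. D\'eglise, \emph{Coniveau filtration and mixed motives}, arXiv:1106.0905.

\bibitem[GM]{GM} J.P.C. Greenlees, J.P. May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995), no.~543.

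\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Categories and sheaves}, Springer, 2006.

\bibitem[KaS]{KaS} K. Kato, S. Saito, \emph{Global class field theory of arithmetic schemes}, Contemp. Math. 55 (1986), 255--331.

\bibitem[Kr]{Kr} H. Krause, \emph{Smashing subcategories and the telescope conjecture --- an algebraic approach}, Invent. Math. 139 (2000), 99--133.

\bibitem[Lu1]{Lu1} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, 2009.

\bibitem[Lu2]{Lu2} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ma]{Ma} C.R.F. Maunder, \emph{The spectral sequence of an extraordinary cohomology theory}, Proc. Cambridge Philos. Soc. 59 (1963), 567--574.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky, C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.

\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

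\bibitem[Pa]{Pa} K. Paranjape, \emph{Some spectral sequences for filtered complexes and applications}, J. Algebra 186 (1996), 793--806.

\bibitem[Vo1]{Vo1} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000, 188--238.

\bibitem[Vo2]{Vo2} V. Voevodsky, \emph{Cohomological theory of presheaves with transfers}, same volume, 87--137.

\bibitem[Wa]{Wa} M. Walker, \emph{The primitive topology of a scheme}, J. Algebra 201 (1998), 656--685.

\end{thebibliography}

\end{document}
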